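\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ind}{\bm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\as}{\mathrm{a.s.}}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\ba}{\bm a}
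\newcommand{\bb}{\bm b}
\newcommand{\bU}{\bm U}

\title{Stute's representation for margins of growing dimension:\\ the exact order of the remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stute's representation approximates the rank-based empirical copula process by a sum of independent terms. For $n$ observations in dimension $d$, B\"ucher and Pakzad proved that it holds uniformly over all margins of a fixed dimension $k$. Here $k$ is arbitrary, up to $k=d$, and the worst-case order of the remainder is determined up to constants that depend on none of $n$, $d$ and $k$. Whenever $n$ exceeds a constant multiple of $k\log(ed)$, this order is
\[
k^{3/4}n^{-1/4}\{\log(ed/k)+\log\log(ek)\}^{1/4}\{\log(end/k^2)\}^{1/2}.
\]
The upper bound requires no assumption on mixed partial derivatives. The independence copula attains it up to the iterated logarithm, and a further example shows that the iterated logarithm is needed. It follows that the representation holds on the whole unit cube, for all copulas in the smoothness class, if and only if $d^3(\log d)^2\log\log d=o(n)$. An almost sure version contains Stute's classical rate as a special case.
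\end{abstract}

\section{Introduction}

Most rank-based procedures for dependence are functionals of the empirical copula. Their analysis usually begins by removing the ranks, after which limit theory for independent summands takes over. This paper determines the error made in that step when both the number of variables and the number of variables considered jointly may be large.

Let $\bm X_1,\dots,\bm X_n$ be i.i.d.\ in $\mathbb R^d$, with continuous marginal cdfs $F_1,\dots,F_d$ and copula $C$. Put $U_{ij}=F_j(X_{ij})$, and let $R_{ij}$ be the rank of $X_{ij}$ within the $j$th coordinate. For $\bu\in[0,1]^d$, let
\[
\hat C_n(\bu)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\ind(R_{ij}\le nu_j),\qquad
G_n(\bu)=\frac1n\sum_{i=1}^n\ind(\bU_i\le\bu).
\]
Write $\Cb_n=\sqrt n(\hat C_n-C)$ for the empirical copula process and $\alpha_n=\sqrt n(G_n-C)$, and denote the univariate margins of $G_n$ and $\alpha_n$ by $G_{nj}$ and $\alpha_{nj}$. The linearization of $\Cb_n$ is
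\[
\bar\Cb_n(\bu)=\alpha_n(\bu)-\sum_{j=1}^d\dot C_j(\bu)\alpha_{nj}(u_j),
\]
with $\dot C_j=\partial C/\partial u_j$. For $2\le k\le d$, let $W_k$ consist of the points of $[0,1]^d$ with at most $k$ coordinates different from $1$. The largest linearization error over all $k$-variate margins is
\[
\Delta_n=\sup_{\bu\in W_k}|\Cb_n(\bu)-\bar\Cb_n(\bu)|.
\]

For fixed $k=d$, the bound $\Delta_n=O_{\as}(n^{-1/4}(\log n)^{1/2}(\log\log n)^{1/4})$ goes back to \citet{Stu84}; see also \citet{Tsu05}. It is a multivariate relative of the results of \citet{Bah66} and \citet{Kie70} on sample quantiles. \citet{Seg12} proved it under a condition that lets the second derivatives of $C$ blow up at the boundary, and \citet{Koj22} treated smoothed estimators. The closest earlier work is \citet{BP24}. For fixed $k$ and $\log d=o(n^{1/3})$, and with Segers' condition imposed on all $k$-variate margins, their Theorem~2.5 gives
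\begin{equation}\label{eq:BP}
\Delta_n=O_{\as}\big(n^{-1/4}\{\log(nd)\}^{3/4}\big).
\end{equation}
The constant depends on $k$, and their proof contributes a factor $k^2$ to it. \citet{BCEV26} have since obtained related non-asymptotic upper bounds for empirical tail dependence functions, with leading constants of order $k^{3/2}$ or $k^2$. We know of no lower bound for $\Delta_n$ in growing dimension.

Our main result identifies the worst-case order of $\Delta_n$ in all three parameters as
\begin{equation}\label{eq:rate}
r=r(n,d,k)=\frac{k^{3/4}\lambda^{1/4}\Lambda^{1/2}}{n^{1/4}},\qquad
\lambda=\log\frac{ed}k+\log\log(ek),\qquad
\Lambda=\log\frac{end}{k^2}.
\end{equation}
The upper bound only uses the pure second derivatives $\ddot C_{jj}$, while the lower bound holds even under the full condition of Segers. In particular, we obtain a necessary and sufficient growth condition on $(d,k)$ for the representation to hold. For the upper bound we start from the three-term decomposition used by the authors above. The main new ingredient is a Taylor formula for copulas whose constants are free of the dimension (Proposition~\ref{prop:taylor}). For the lower bound we isolate a Rademacher process inside the remainder and apply Sudakov minoration.

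Section~\ref{sec:main} states the results, and Section~\ref{sec:app} draws two consequences. Upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, the consequences in Section~\ref{sec:proofapp}, and the claims about examples in the appendix.

Throughout, $a\lesssim b$ means $a\le cb$ for a universal constant $c$. We put $s(t)=t(1-t)$, $I_{\bu}=\{j:u_j<1\}$ and $V_j=\{\bu:0<u_j<1\}$. The vector $(t,\bu_{-j})$ is $\bu$ with $u_j$ replaced by $t$. The law of $\bU_1$ is $P$, the empirical measure of the $\bU_i$ is $P_n$, and $\Pi_d$ is the independence copula. Since $\alpha_{nj}(0)=\alpha_{nj}(1)=0$ almost surely, we may and do set $\dot C_j=0$ outside $V_j$.

\section{Main result: the order of the remainder}\label{sec:main}

We first recall the assumption behind the earlier results.

\begin{condition}[\citealp{Seg12}, Condition 4.1; \citealp{BP24}, Condition 2.3]\label{cond:old}
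For all $i,j$, the derivatives $\dot C_j$ and $\ddot C_{ij}$ exist and are continuous on $V_j\cap W_k$ and $V_i\cap V_j\cap W_k$, respectively, and on the latter set $|\ddot C_{ij}(\bu)|\le K\min\{1/s(u_i),1/s(u_j)\}$.
\end{condition}

We only need the case $i=j$, in integrated form.

\begin{condition}[Regularity along coordinate lines]\label{cond:new}
There is $K\ge1$ such that, for all $j$ and all $\bu\in V_j\cap W_k$, the map $t\mapsto C(t,\bu_{-j})$ is differentiable on $(0,1)$ and
\[
|\dot C_j(t',\bu_{-j})-\dot C_j(t,\bu_{-j})|\le K\int_t^{t'}\frac{\mathrm dz}{s(z)},\qquad 0<t<t'<1.
\]
\end{condition}

Let $\Cc_{d,k}(K)$ be the class of $d$-variate copulas satisfying Condition~\ref{cond:new}. It contains every copula satisfying Condition~\ref{cond:old} with the same $K$. For $C\in\Cc_{d,k}(K)$, the difference quotients defining $\dot C_j$ converge locally uniformly, so $\dot C_j$ is continuous on $V_j\cap W_k$ and $\Delta_n$ is measurable.

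\begin{theorem}[Upper bound]\label{theo:upper}
There is a universal constant $c$ such that, for all $2\le k\le d$, $n\ge k\log(ed)$ and $C\in\Cc_{d,k}(K)$,
\[
\Prob\big(\Delta_n>cKr(1+x)\big)\le4e^{-x},\qquad x\ge0.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{theo:lower}
There are universal constants $c_0,K_0\ge1$ and $c_1>0$ such that the following holds for all $2\le k\le d$ and $n\ge c_0k\log(ed)$.
\begin{enumerate}
\item[(a)] If $C=\Pi_d$, then $\Exp\Delta_n\ge c_1k^{3/4}n^{-1/4}\{\log(ed/k)\}^{1/4}\Lambda^{1/2}$.
\item[(b)] There is a $d$-variate copula, satisfying Condition~\ref{cond:old} on all of $[0,1]^d$ with constant $K_0$, for which $\Prob(\Delta_n\ge c_1r)\ge c_1$.
\end{enumerate}
\end{theorem}

Thus, for $K\ge K_0$ and $n\ge c_0k\log(ed)$,
\[
r\ \lesssim\ \sup_{C\in\Cc_{d,k}(K)}\Exp\Delta_n\ \lesssim\ Kr,
\]
and the same is true of the smaller class given by Condition~\ref{cond:old}. We do not claim that the dependence on $K$ is optimal. For fixed $k$ and under Condition~\ref{cond:old}, the bound $\Delta_n=O_\Prob(r)$ can also be read off from Theorem~4.1 of \citet{BP24}; in that case the weaker assumption and the lower bound are what is new.

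\begin{theorem}[Almost sure bounds]\label{theo:as}
Let $2\le k=k_n\le d=d_n$ satisfy $k\log(ed)\le n$ for large $n$. Suppose that the $n$th sample has a copula in $\Cc_{d,k}(K)$, with $K$ fixed, and that all samples are defined on one probability space.
\begin{enumerate}
\item[(a)] We have $\Delta_n=O_{\as}\big(k^{3/4}n^{-1/4}\{\log(nd)\}^{3/4}\big)$.
\item[(b)] If the $n$th sample is $(X_{ij})_{i\le n,\,j\le d_n}$ for a single infinite array with i.i.d.\ rows, then
\[
\Delta_n=O_{\as}\big(k^{3/4}n^{-1/4}\{\log(nd)\}^{1/2}\{\log(d\log n)\}^{1/4}\big).
\]
\end{enumerate}
The implied constants are universal multiples of $K$.
\end{theorem}

Part (a) extends \eqref{eq:BP} to growing $k$. Part (b) is sharper when $\log d=o(\log n)$, and for fixed $d$ it is the rate of \citet{Stu84} and \citet{Seg12}, now without any assumption on mixed derivatives.

For large $k$, these results are of most use when $K$ does not grow with the dimension.

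\begin{example}\label{ex}
(a) A Gaussian copula whose correlation matrix has smallest eigenvalue $\gamma>0$ belongs to $\Cc_{d,d}(\gamma^{-1/2})$.

(b) The Clayton copula with parameter $\theta>0$ belongs to $\Cc_{d,d}(\theta+1)$; compare Example~2.6 in \citet{BP24}.

(c) There is a bivariate copula satisfying Condition~\ref{cond:new} whose density is unbounded near $(\frac12,\frac12)$. Hence Condition~\ref{cond:new} is strictly weaker than Condition~\ref{cond:old}.
\end{example}

\section{Applications}\label{sec:app}

\subsection{The admissible growth of the dimensions}

The two bounds together characterize the dimensions in which ranks can be removed at a vanishing cost. No restriction on the range of $(d,k)$ is needed here.

\begin{corollary}\label{cor:iff}
Fix $K\ge K_0$ and sequences $2\le k=k_n\le d=d_n$. Then $\Delta_n\to0$ in probability for every sequence of copulas in $\Cc_{d,k}(K)$ if and only if
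\begin{equation}\label{eq:iff}
k^3\lambda\log^2(nd)=o(n).
\end{equation}
\end{corollary}

For fixed $k$, \eqref{eq:iff} is equivalent to $\log d=o(n^{1/3})$, so the growth condition of \citet{BP24} cannot be relaxed. For $k=d$, it is equivalent to $d^3(\log d)^2\log\log d=o(n)$.

\subsection{Uniform consistency of the empirical copula}

The usual Lipschitz property of copulas bounds $\sup_{[0,1]^d}|\hat C_n-C|$ by a term of order $d/\sqrt n$. Under Condition~\ref{cond:new}, this can be improved to almost $\sqrt{d/n}$.

\begin{corollary}\label{cor:dkw}
For all $n$, all $2\le k\le d$ and all $C\in\Cc_{d,k}(K)$,
\[
\Exp\sup_{\bu\in W_k}|\hat C_n(\bu)-C(\bu)|\lesssim\sqrt{Kk\lambda/n}.
\]
In particular, for bounded $K$ and $k=d$, the empirical copula is uniformly consistent on $[0,1]^d$ as soon as $d\log\log d=o(n)$.
\end{corollary}

\section{Proofs of Theorems~\ref{theo:upper} and~\ref{theo:as}}\label{sec:upper}

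We prove the following bound, which has a more precise dependence on the confidence level.

\begin{theorem}\label{theo:fine}
Let $n\ge k\log(ed)$, $C\in\Cc_{d,k}(K)$ and $x\ge0$. With probability at least $1-4e^{-x}$,
\[
\Delta_n\lesssim K\Big\{\frac{k^{3/4}(\lambda+x)^{1/4}(\Lambda+x)^{1/2}}{n^{1/4}}+\frac{k(\Lambda+x)}{\sqrt n}\Big\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
Note that $\Lambda=\log(ed/k)+\log(n/k)$. For $n\ge k\log(ed)$, this gives
\begin{equation}\label{eq:range}
1\le\lambda\le\Lambda\le2n/k,\qquad \Lambda^2\le2\lambda^2+2\log^2(n/k)\le6\lambda n/k.
\end{equation}
Hence $k\Lambda/\sqrt n\lesssim r$, and the bound of Theorem~\ref{theo:fine} is $\lesssim Kr(1+x)$.
\end{proof}

We work on the almost sure event that the $U_{ij}$ lie in $(0,1)$ and have no ties within any coordinate. For $t<1$, let $v_j(t)$ be the $\lfloor nt\rfloor$th smallest of $U_{1j},\dots,U_{nj}$, or $0$ if $\lfloor nt\rfloor=0$, and let $v_j(1)=1$. Write $\bv=\bv(\bu)=(v_j(u_j))_{j\le d}$. Then $\bv\in W_k$ for $\bu\in W_k$, and
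\begin{equation}\label{eq:quant}
\hat C_n(\bu)=G_n(\bv),\qquad |G_{nj}(v_j(t))-t|\le1/n.
\end{equation}
As in \citet{Seg12} and \citet{BP24}, we decompose $\Cb_n(\bu)-\bar\Cb_n(\bu)=S_1+S_2+S_3$, where
\begin{align*}
S_1&=\alpha_n(\bv)-\alpha_n(\bu),\\
S_2&=\textstyle\sum_j\dot C_j(\bu)\{\sqrt n(v_j-u_j)+\alpha_{nj}(u_j)\},\\
S_3&=\textstyle\sqrt n\{C(\bv)-C(\bu)-\sum_j\dot C_j(\bu)(v_j-u_j)\}.
\end{align*}
Subsections~\ref{sec:taylor} and~\ref{sec:events} provide the analytic and the probabilistic tools, and Subsection~\ref{sec:terms} bounds the three terms.

\subsection{A dimension-free Taylor formula}\label{sec:taylor}

For $0\le a<b\le1$, let $\bar s$ be the maximum of $s$ on $[a,b]$, and put $H(a,b)=H(b,a)=(b-a)^2/\bar s$ and $H(a,a)=0$. For vectors, let $H(\bu,\bv)=\sum_jH(u_j,v_j)$. Let $\ell=b-a$ and $H=H(a,b)$. Evaluating $s$ at the midpoint gives $\bar s\ge\ell/4$. Since $s$ is $1$-Lipschitz, $\ell^2\le H\{s(t)+\ell\}$ for $t\in[a,b]$. Therefore
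\begin{equation}\label{eq:H}
H\le4\ell,\qquad \ell\le\sqrt{Hs(t)}+H\quad(t\in[a,b]).
\end{equation}
For $L\ge1$, call $f:[0,1]\to[0,1]$ \emph{$L$-regular} if $|f(t')-f(t)|\le L\int_t^{t'}\mathrm dz/s(z)$ for all $0<t<t'<1$. Part (a) of the next lemma is a weighted form of the classical Landau--Glaeser inequality.

\begin{lemma}\label{lem:one}
Let $f,f_1,\dots,f_k$ be $L$-regular.
\begin{enumerate}
\item[(a)] For all $t$, we have $f(t)^2s(t)\le8L\int_t^1f$.
\item[(b)] For $t,t'\in[a,b]$, we have $(b-a)|f(t)-f(t')|\le2LH(a,b)$.
\item[(c)] If $\ba\le\bb$, $H=H(\ba,\bb)$ and $\sum_j\int_{b_j}^1f_j\le p$, then $\sum_j\int_{a_j}^{b_j}f_j\le\sqrt{8LpH}+3LH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $0<t<1$ and $\delta=f(t)s(t)/(4L)\le s(t)/4$. On $[t,t+\delta]$ we have $s\ge s(t)/2$, and hence $f\ge f(t)-2L\delta/s(t)=f(t)/2$. Integrate over this interval.

(b) Let $\ell=b-a>0$. If $\ell\le\bar s/2$, then $s\ge\bar s/2$ on $[a,b]$, so $|f(t)-f(t')|\le2L\ell/\bar s$. Otherwise, the same bound follows from $|f(t)-f(t')|\le1$.

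(c) Let $H_j=H(a_j,b_j)$. By (b) and \eqref{eq:H},
\[
\int_{a_j}^{b_j}f_j\le(b_j-a_j)f_j(b_j)+2LH_j\le f_j(b_j)\sqrt{s(b_j)H_j}+3LH_j.
\]
Sum over $j$, and apply the Cauchy--Schwarz inequality and (a).
\end{proof}

\begin{proposition}\label{prop:taylor}
Let $C\in\Cc_{k,k}(K)$, $\bu,\bv\in[0,1]^k$ and $H=H(\bu,\bv)$. Then
\begin{align}
\textstyle\sum_j\dot C_j(\bu)^2s(u_j)&\le8K,\label{eq:grad}\\
C(\bu\vee\bv)-C(\bu\wedge\bv)&\le5\sqrt{KH},\label{eq:lip}\\
\textstyle\big|C(\bv)-C(\bu)-\sum_j\dot C_j(\bu)(v_j-u_j)\big|&\le18(KH)^{3/4}+8KH.\label{eq:tay}
\end{align}
\end{proposition}

\begin{proof}
Let $\bU\sim C$. The function $\dot C_j(\cdot,\bu_{-j})$ is $K$-regular, and it is nondecreasing in $\bu_{-j}$. Moreover,
\begin{equation}\label{eq:disj}
\sum_j\int_{u_j}^1\dot C_j(t,\bu_{-j})\diff t=\sum_j\Prob(U_j>u_j,\ \bU_{-j}\le\bu_{-j})\le1,
\end{equation}
because these events are disjoint. Lemma~\ref{lem:one}(a) now gives \eqref{eq:grad}.

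Put $\ba=\bu\wedge\bv$ and $\bb=\bu\vee\bv$. Changing one coordinate at a time and using monotonicity, we get $C(\bb)-C(\ba)\le\sum_j\int_{a_j}^{b_j}\dot C_j(t,\bb_{-j})\diff t$. By \eqref{eq:disj} and Lemma~\ref{lem:one}(c), this is at most $\sqrt{8KH}+3KH$. Since also $C(\bb)-C(\ba)\le1$, we obtain \eqref{eq:lip} with constant $\sqrt8+\sqrt3<5$.

For \eqref{eq:tay}, define the $2K$-regular functions $g_j(t)=\dot C_j(t,\bb_{-j})-\dot C_j(t,\ba_{-j})$. We have
\[
C(\bv)-C(\bu)=\sum_j\int_{u_j}^{v_j}\dot C_j(v_1,\dots,v_{j-1},t,u_{j+1},\dots,u_k)\diff t.
\]
By monotonicity, the $j$th integrand differs from $\dot C_j(t,\bu_{-j})$ by at most $g_j(t)$. By Lemma~\ref{lem:one}(b), the left-hand side of \eqref{eq:tay} is therefore at most
\begin{equation}\label{eq:tay2}
\sum_j\int_{a_j}^{b_j}g_j+2KH.
\end{equation}
Next, $\int_{b_j}^1g_j=\Prob(E_j)$ for the disjoint events
\[
E_j=\{U_j>b_j,\ \bU_{-j}\le\bb_{-j},\ \bU_{-j}\not\le\ba_{-j}\}.
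\]
Let $J$ be a uniformly distributed subset of $\{1,\dots,k\}$, independent of $\bU$. On $E_j$, there is $i\ne j$ with $U_i>a_i$. With conditional probability $1/4$ we have $i\in J$ and $j\notin J$, and then $\bU_J\le\bb_J$ and $\bU_J\not\le\ba_J$. Applying \eqref{eq:lip} with the coordinates outside $J$ set to $1$, we find
\[
\sum_j\Prob(E_j)\le4\,\Prob(\bU_J\le\bb_J,\ \bU_J\not\le\ba_J)\le20\sqrt{KH}.
\]
Lemma~\ref{lem:one}(c), with $L=2K$ and $p=20\sqrt{KH}$, bounds \eqref{eq:tay2} by $\sqrt{320}\,(KH)^{3/4}+8KH$.
\end{proof}

\subsection{Four events of high probability}\label{sec:events}

Let $n\ge k$. For $b\in(0,1]$, let $\xi_j(b)$ be the smallest $y\ge1$ such that
\[
|G_{nj}(t)-t|\le\sqrt{y\{s(t)+b\}/n}+y/n\qquad\text{for all }t\in[0,1].
\]
Put $w(t)=\log\{1+ks(t)\}$. Let $\zeta_j$ be the smallest $y\ge1$ such that, for all $t,t'\in\{0,1/n,\dots,1\}$,
\[
|\alpha_{nj}(t)-\alpha_{nj}(t')|\le\sqrt{2|t-t'|z}+z/\sqrt n,\qquad z=y+2w(t)+2w(t').
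\]
Any interval can be squeezed between two grid intervals, possibly empty, by moving its endpoints by at most $1/n$. Since $w$ is $k$-Lipschitz and $k\le n$, it follows that for all $t,t'\in[0,1]$,
\begin{equation}\label{eq:osc}
|\alpha_{nj}(t)-\alpha_{nj}(t')|\lesssim\sqrt{|t-t'|z}+z/\sqrt n,\qquad z=\zeta_j+w(t)+w(t').
\end{equation}
Finally, let $\mathcal D$ consist of all Boolean combinations of at most four boxes $[\bm0,\bu]$ with $\bu\in W_k$. For positive numbers $A,A',B$, consider the events
\begin{align*}
\text{(E1)}&\quad\max_{|I|=k}\sum_{j\in I}\xi_j(1/k)\le nA,&
\text{(E2)}&\quad\max_{|I|=k}\sum_{j\in I}\xi_j(1/n)\le nA',\\
\text{(E3)}&\quad\max_{|I|=k}\sum_{j\in I}\zeta_j\le nB,&
\text{(E4)}&\quad|P_n(D)-P(D)|\le\sqrt{BP(D)}+B\ \ \forall D\in\mathcal D.
\end{align*}

\begin{lemma}\label{lem:events}
There is a universal $c$ such that, for $n\ge k$, $x\ge0$ and any copula, each of these events has probability at least $1-e^{-x}$ when
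\[
A=\frac{ck(\lambda+x)}n,\qquad A'=\frac{ck(\lambda+\log\Lambda+x)}n,\qquad B=\frac{ck(\Lambda+x)}n.
\]
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_d\ge0$ be arbitrarily dependent, with $\Prob(Y_j>y)\le Me^{-y}$ for all $y\ge0$ and some $M\ge1$. Then $\Exp e^{Y_j/2}\le2M$. By convexity, $\exp\{(2k)^{-1}\sum_{j\in I}Y_j\}\le k^{-1}\sum_{j\le d}e^{Y_j/2}$ for $|I|=k$. Markov's inequality thus gives, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:topk}
\max_{|I|=k}\sum_{j\in I}Y_j\le2k\{\log(2Md/k)+x\}.
\end{equation}

\emph{(E1) and (E2).} The process $\{G_{nj}(t)-t\}/(1-t)$ is a martingale \citep{SW86}. By Doob's inequality and the Bernstein bound on the binomial moment generating function, for $\beta\le1/2$,
\begin{equation}\label{eq:doob}
\Prob\Big(\sup_{t\le\beta}|G_{nj}(t)-t|>2\sqrt{2\beta y/n}+\frac{2y}{3n}\Big)\le2e^{-y}.
\end{equation}
The same holds for $t\ge1-\beta$. Apply this with $\beta=2^{-1},\dots,2^{-i_0}$, where $i_0\le2\log(e/b)$ is the first positive integer with $2^{-i_0}\le b$. For each $t\le1/2$, one of these values satisfies $t\le\beta\le4\{s(t)+b\}$. Hence $\Prob(\xi_j(b)>32y)\le8\log(e/b)e^{-y}$; for $y<1$ this is trivial. Now use \eqref{eq:topk}, together with $\log\log(en)\le\log\log(ek)+\log\Lambda$.

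\emph{(E3).} We have $\sum_{i=0}^ne^{-2w(i/n)}\le2\sum_{i\ge0}\{1+ki/(2n)\}^{-2}\le6n/k$. Bernstein's inequality and a union bound over pairs of grid points give $\Prob(\zeta_j>y)\le72(n/k)^2e^{-y}$. Use \eqref{eq:topk} again.

\emph{(E4).} Let $S$ be the largest number of traces of $\mathcal D$ on $2n$ points, and $z=(\log S+x+\log8)/n$. By the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem~5.1]{BBL05}, with probability at least $1-e^{-x}$, all $D\in\mathcal D$ satisfy
\[
P(D)-P_n(D)\le2\sqrt{zP(D)},\qquad P_n(D)-P(D)\le2\sqrt{zP_n(D)}.
\]
These imply $|P_n(D)-P(D)|\le2\sqrt{zP(D)}+4z$. Lower orthants in $\mathbb R^k$ have VC dimension $k$, so Sauer's lemma gives $S\le2^{16}\{\binom dk(2en/k)^k\}^4$. Thus $\log S\lesssim k\Lambda$.
\end{proof}

\subsection{Bounds on the three terms}\label{sec:terms}

\begin{lemma}\label{lem:det}
Let $n\ge k$ and $C\in\Cc_{d,k}(K)$.
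\begin{enumerate}
\item[(a)] On (E1), we have $\mu(\bu):=C(\bu\vee\bv)-C(\bu\wedge\bv)\lesssim\sqrt{KA}$ for all $\bu\in W_k$.
\item[(b)] If $A\le B$, then on the intersection of (E1)--(E4),
\[
\Delta_n\lesssim K\sqrt n\{A^{1/4}B^{1/2}+(A')^{3/4}+A'+B\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\bu\in W_k$ and $I\supset I_{\bu}$ with $|I|=k$. All sums run over $j\in I$, and Proposition~\ref{prop:taylor} is applied to the $I$-margin of $C$. Write $\ell_j=|v_j-u_j|$, $H_j=H(u_j,v_j)$ and $p_j=\dot C_j(\bu)$. By \eqref{eq:quant}, for every $b$,
\begin{equation}\label{eq:ell}
\ell_j\le\sqrt{\xi_j(b)\{s(v_j)+b\}/n}+2\xi_j(b)/n.
\end{equation}
Since $H_j\le4\ell_j$ and $H_js(v_j)\le\ell_j^2$, a bound of the form $\ell_j\lesssim\sqrt{ys(v_j)/n}+y/n$ implies $H_j\lesssim y/n$.

(a) Call $j$ central if $s(v_j)\ge1/k$. Taking $b=1/k$ in \eqref{eq:ell}, we get $H_j\lesssim\xi_j(1/k)/n$ for central $j$. For the other $j$ we get $\ell_j\le\sqrt{2\xi_j(1/k)/(kn)}+2\xi_j(1/k)/n$. By (E1) and the Cauchy--Schwarz inequality,
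\begin{equation}\label{eq:split}
\sum_{j\text{ central}}H_j\lesssim A,\qquad\sum_{j\text{ not central}}\ell_j\lesssim\sqrt A+A.
\end{equation}
Use \eqref{eq:lip} for the central coordinates, and the fact that $C$ is $1$-Lipschitz in each coordinate for the others. This gives $\mu(\bu)\lesssim\sqrt{KA}+A$, and (a) follows because $\mu(\bu)\le1$.

(b) \emph{The term $S_1$.} The sets $[\bm0,\bv]\setminus[\bm0,\bu]$ and $[\bm0,\bu]\setminus[\bm0,\bv]$ belong to $\mathcal D$ and have $P$-measure at most $\mu(\bu)$. By (E4) and (a), $|S_1|\lesssim\sqrt n\{(KA)^{1/4}B^{1/2}+B\}$.

\emph{The term $S_2$.} By \eqref{eq:H}, \eqref{eq:grad} and \eqref{eq:split},
\[
\mu':=\sum_jp_j\ell_j\le\sum_{j\text{ central}}\{p_j\sqrt{s(u_j)H_j}+H_j\}+\sum_{j\text{ not central}}\ell_j\lesssim\sqrt{KA}+A.
\]
Let $z_j=\zeta_j+w(u_j)+w(v_j)$. Since $\log(1+y)\le\sqrt y$, we have $z_j\le\zeta_j+2\sqrt{ks(u_j)}+k\ell_j$. So (E3) and \eqref{eq:grad} yield
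\[
Z:=\sum_jp_jz_j\le nB+2k\sqrt{8K}+k\mu'\lesssim\sqrt K\,nB.
\]
In the last step we used $k\le n$ and $k\le nA\le nB$, where $k\le nA$ holds on (E1) because $\xi_j\ge1$. By \eqref{eq:quant}, the $j$th bracket in $S_2$ is within $n^{-1/2}$ of $\alpha_{nj}(u_j)-\alpha_{nj}(v_j)$. Therefore, by \eqref{eq:osc} and the Cauchy--Schwarz inequality,
\[
|S_2|\lesssim k/\sqrt n+\sqrt{\mu'Z}+Z/\sqrt n\lesssim\sqrt{Kn}\,\{A^{1/4}B^{1/2}+B\}.
\]

\emph{The term $S_3$.} Taking $b=1/n$ in \eqref{eq:ell} gives $H_j\lesssim\xi_j(1/n)/n$ for all $j$. So $H(\bu,\bv)\lesssim A'$ by (E2), and \eqref{eq:tay} gives $|S_3|\lesssim K\sqrt n\{(A')^{3/4}+A'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:fine}]
Combine Lemmas~\ref{lem:events} and~\ref{lem:det}. By \eqref{eq:range}, $A\le B$ and $A'\lesssim B$. Since $(\log\Lambda)^{3/4}\lesssim\Lambda^{1/2}$, also $(A')^{3/4}\lesssim A^{1/4}B^{1/2}$.
\end{proof}

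\begin{proof}[Proof of Theorem~\ref{theo:as}]
Note that $\log(nd)\le2\log d+\log(n/k)\le3n/k$. Part (a) thus follows from Theorem~\ref{theo:fine} with $x=2\log n$ and the Borel--Cantelli lemma.

For (b), we use the inequality of \citet{Ete85}: partial sums $\Sigma_n$ of independent random elements of a normed space satisfy $\Prob(\max_{n\le N}\|\Sigma_n\|>3y)\le3\max_{n\le N}\Prob(\|\Sigma_n\|>y)$. Apply it to $n\{G_{nj}(t)-t\}$ with the supremum norm on $[0,\beta]$ or $[1-\beta,1]$, and with $N=2^q$. Using \eqref{eq:doob} for $\beta=2^{-1},\dots,2^{-q}$ as before, we get, for a universal $c$ and $y\ge1$,
\[
\Prob\big(\xi_j(1/n)>cy\text{ for some }2^{q-1}<n\le2^q\big)\le12qe^{-y}.
\]
For $y=3\log(ejq)$, the right-hand side is summable over $(j,q)$. Hence, almost surely for large $n$, $\max_{j\le d}\xi_j(1/n)\lesssim\log(d\log n)$. As $\xi_j(1/k)\le\xi_j(1/n)$, the events (E1) and (E2) eventually hold with $A=A'=ck\log(d\log n)/n$, for a larger universal $c$. By Lemma~\ref{lem:events} with $x=2\log n$, the events (E3) and (E4) eventually hold with $B=ck\log(nd)/n$. Finally, $\log^2(nd)\lesssim(n/k)\log(ed)$ gives $B\lesssim A^{1/4}B^{1/2}$, and Lemma~\ref{lem:det}(b) completes the proof.
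\end{proof}

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

We use two known minorations. First, let $\eps_1,\dots,\eps_n$ be independent uniform signs, and let $\mathcal T\subset[-1,1]^n$ be a finite set whose points are at Euclidean distance at least $a$ from each other. By \citet[Theorem~6.4.1]{Tal21},
\begin{equation}\label{eq:sud}
\Exp\max_{\bm\tau\in\mathcal T}\sum_i\eps_i\tau_i\gtrsim\min\big\{a\sqrt{\log|\mathcal T|},\,a^2\big\}.
\end{equation}
Second, by \citet{Slu77}, for $0<\pi\le1/4$ and integers $n\pi\le l\le n$,
\begin{equation}\label{eq:slud}
\Prob(\mathrm{Bin}(n,\pi)\ge l)\ge1-\Phi(z)\gtrsim e^{-z^2},\qquad z=\frac{l-n\pi}{\sqrt{n\pi(1-\pi)}},
\end{equation}
where $\Phi$ is the standard normal cdf. Throughout this section, $n\ge k\log(ed)$, $C\in\Cc_{d,k}(K)$, and the last coordinate of $\bU_1$ is independent of the others.

\subsection{Reduction to a Rademacher process}

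Let $W'=\{\bu\in W_{k-1}:u_d=1\}$. Put $\chi_i=\ind(U_{id}\le\frac12)$ and $\eps_i=2\chi_i-1$, and for $\bu\in W'$ put
\[
\tau_i(\bu)=\ind(\bU_i\le\bv(\bu))-\ind(\bU_i\le\bu).
\]
The $\tau_i$ only depend on the first $d-1$ coordinates of the sample, so they are independent of the signs.

\begin{lemma}\label{lem:sym}
We have
\[
\frac1{\sqrt n}\Exp\sup_{\bu\in W'}\Big|\sum_i\eps_i\tau_i(\bu)\Big|\lesssim\Exp\Delta_n+\sqrt{Kk\Lambda/n}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb D_n=\Cb_n-\bar\Cb_n$. For $\bu\in W'$, let $\bu^*=(\frac12,\bu_{-d})\in W_k$. Then $\dot C_j(\bu^*)=\dot C_j(\bu)/2$ for $j<d$, and $\dot C_d(\bu^*)=C(\bu)$. Put $\nu=\lfloor n/2\rfloor$, $\hat\chi_i=\ind(R_{id}\le\nu)$ and $N=\sum_i\chi_i$. The terms $\alpha_{nj}$ with $j<d$ cancel in the following difference, and $\sum_i(\hat\chi_i-\chi_i)=\nu-N$. Hence
\begin{align*}
\sqrt n\{\mathbb D_n(\bu^*)-\tfrac12\mathbb D_n(\bu)\}
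&=\frac12\sum_i\eps_i\tau_i(\bu)+\sum_i(\hat\chi_i-\chi_i)\{\ind(\bU_i\le\bv)-C(\bu)\}+C(\bu)\Big(\nu-\frac n2\Big).
\end{align*}
Take conditional expectations given the $\chi_i$ and the first $d-1$ coordinates of the sample. By exchangeability, $\hat\chi_i-\chi_i$ becomes $\chi_i(\nu-N)/N$ if $N\ge\nu$, and $(1-\chi_i)(\nu-N)/(n-N)$ otherwise. Both denominators are at least $n/3$. So the second sum becomes a term of modulus at most $3|N-\nu|\Gamma$, where
\begin{align*}
\Gamma&=\sup_{\bu\in W'}\max_{b\in\{0,1\}}\Big|\frac1n\sum_{i:\chi_i=b}\{\ind(\bU_i\le\bv)-C(\bu)\}\Big|
\le2\sup_{W_k}|G_n-C|+\sup_{W_k}\mu+\Big|\frac Nn-\frac12\Big|.
\end{align*}
On (E4), $\sup_{W_k}|G_n-C|\le\min(1,\sqrt B+B)\le2\sqrt B$. Lemmas~\ref{lem:events} and~\ref{lem:det}(a), integrated over $x$, therefore give $\Exp\Gamma^2\lesssim Kk\Lambda/n$. Also $\Exp(N-\nu)^2\le n$. The claim follows from the conditional Jensen inequality and the Cauchy--Schwarz inequality.
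\end{proof}

\subsection{A packing argument}

Let $h>0$ and $J\subset\{1,\dots,d-1\}$, and let $T\subset(0,1-h]$ be a finite set whose points are at least $h$ apart. We call $(J,T,h)$ a \emph{$p$-frame} if
\[
P\big\{\bm y:\ t<y_j\le t+h,\ y_i\le\min T\text{ for all }i\in J'\big\}\ge p
\]
for all $j\in J$, $t\in T$ and $J'\subset J\setminus\{j\}$ with $|J'|\le2k$. A pair $(j,t)\in J\times T$ is \emph{good} if $v_j(t)\ge t+h$. This is the case if
\begin{equation}\label{eq:good}
\#\{i:U_{ij}>t+h\}\ge n-\lfloor nt\rfloor+1,
\end{equation}
and the right-hand side is at most $n(1-t-h)+nh+2$. The frame is \emph{$(q,M)$-rich} if there are disjoint sets $J_1,\dots,J_q\subset J$ such that every $J_l\times T$ contains at least $M$ good pairs. Being a frame is a property of $C$, whereas richness depends on the sample.

\begin{lemma}\label{lem:pack}
Let $\theta\in(0,\frac12]$ and $\lambda_*\ge\log(ed/k)$, and put
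\[
p=\theta\sqrt{\lambda_*/(kn)},\qquad q=\lceil\theta k\rceil,\qquad M=\lceil e^{\theta\Lambda}\rceil.
\]
Suppose that, with probability at least $\theta$, at least one of finitely many given $p$-frames is $(q,M)$-rich. There are $c_0,c>0$, depending only on $\theta$ and $K$, such that $n\ge c_0k\log(ed)$ implies
\[
\Exp\Delta_n\ge c\,k^{3/4}n^{-1/4}\lambda_*^{1/4}\Lambda^{1/2}.
\]
\end{lemma}

\begin{proof}
We have $\Lambda\ge\log c_0$ and
\[
\frac{k\Lambda^2}{n\lambda_*}\le\frac2{c_0}+\frac{2\log^2(n/k)}{n/k}.
\]
By taking $c_0$ large, we can therefore make $M\ge16$ and $np/\Lambda$ as large as we wish. Take $x=\log(2/\theta)$ in Lemma~\ref{lem:events}. We may then assume that $pq\ge12B$ and $npq\ge8k\Lambda$. With probability at least $\theta/2$, (E4) holds and some frame is rich. We work on this event.

Select $M$ good pairs in each $J_l\times T$. A choice of one selected pair $(j,t)$ for every $l\le q$ is a word in $\{1,\dots,M\}^q$. It defines a point $\bu\in W'$ by $u_j=t$ for the chosen pairs and $u_j=1$ otherwise; note that $q\le k-1$. A Hamming ball of radius $q/2$ contains at most $2^qM^{q/2}$ words. So a greedy choice yields at least $(M/4)^{q/2}\ge M^{q/4}$ words, any two of which differ in more than $q/2$ places.

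For the corresponding points, $\bv(\bu)\ge\bu$. Hence $\tau_i(\bu)=\ind(\bU_i\in D(\bu))$ with $D(\bu)=[\bm0,\bv(\bu)]\setminus[\bm0,\bu]$. Let $\bu$ and $\bu'$ be two of these points, and suppose that their words differ at place $l$. Then $u_j\ne u_j'$ for some $j\in J_l$, say $u_j<u_j'$. In that case $(j,u_j)$ is good and $u_j'\ge u_j+h$. The set
\[
\big\{\bm y:\ u_j<y_j\le u_j+h,\ y_i\le\min T\text{ for all }i\in(I_{\bu}\cup I_{\bu'})\setminus\{j\}\big\}
\]
has measure at least $p$. It is contained in $D(\bu)$ and in $[\bm0,\bu']$, and thus in $D=D(\bu)\triangle D(\bu')$. The sets obtained for different $l$ are disjoint, so $P(D)\ge pq/2$. As $D\in\mathcal D$, (E4) gives
\[
\sum_i\{\tau_i(\bu)-\tau_i(\bu')\}^2=nP_n(D)\ge n\{P(D)/2-3B/2\}\ge npq/8=:a^2.
\]

The existence of $M^{q/4}$ vectors $(\tau_i(\bu))_{i\le n}$ that are $a$-separated is an event independent of the signs, and it has probability at least $\theta/2$. Since $\log M^{q/4}\ge\theta^2k\Lambda/4$ and $a^2\ge k\Lambda$, \eqref{eq:sud} shows that
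\[
\frac1{\sqrt n}\Exp\sup_{\bu\in W'}\Big|\sum_i\eps_i\tau_i(\bu)\Big|\gtrsim\theta^2\sqrt{pqk\Lambda}\ge\theta^3k^{3/4}n^{-1/4}\lambda_*^{1/4}\Lambda^{1/2}.
\]
For large $c_0$, the term $\sqrt{Kk\Lambda/n}$ in Lemma~\ref{lem:sym} is negligible in comparison.
\end{proof}

\subsection{The independence copula}

\begin{proof}[Proof of Theorem~\ref{theo:lower}(a)]
Let $\lambda_*=\log(ed/k)$ and $h=\frac1{20}\sqrt{\lambda_*/(kn)}$. For large $c_0$, we have $h\le1/(16k)$. Let $T$ consist of the points $1-1/(4k)+ih$, $i=0,1,\dots$, that do not exceed $1-1/(8k)$. Then $|T|\gtrsim\sqrt{n/(k\lambda_*)}$. Let $J\subset\{1,\dots,d-1\}$ be the union of $k-1$ disjoint groups of size
\[
g=\lfloor(d-1)/(k-1)\rfloor\ge d/(2k)\gtrsim e^{\lambda_*}.
\]
Since $(1-1/(4k))^{2k}\ge1/2$, the triple $(J,T,h)$ is an $(h/2)$-frame.

The count in \eqref{eq:good} is binomial with parameter $\pi=1-t-h\in[1/(16k),1/(4k)]$. In \eqref{eq:slud} we thus have $z\le(nh+2)\sqrt{32k/n}\le\sqrt{\lambda_*}/2$ for large $c_0$. So each pair is good with probability $\gtrsim e^{-\lambda_*/4}$. The number $X$ of good pairs in one group therefore satisfies
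\[
\Exp X\gtrsim e^{3\lambda_*/4}|T|\gtrsim e^{\lambda_*/2}\sqrt{n/k}=e^{\Lambda/2}.
\]
It is a sum of $g$ independent variables with values in $[0,|T|]$, so $\Var X\le|T|\Exp X\lesssim(\Exp X)^2$. By the Paley--Zygmund inequality, $\Prob(X\ge\Exp X/2)\ge\eta$ for a universal $\eta>0$. The proportion of groups with $X\ge\Exp X/2$ lies in $[0,1]$ and has mean at least $\eta$, so it is at least $\eta/2$ with probability at least $\eta/2$. Lemma~\ref{lem:pack} now applies, with a small universal $\theta$ and a large universal $c_0$.
\end{proof}

\subsection{A copula that attains the iterated logarithm}

It suffices to prove (b) with the conclusion $\Exp\Delta_n\gtrsim r$. Indeed, Theorem~\ref{theo:upper} gives $\Exp\Delta_n^2\lesssim r^2$ for $K=K_0$, and the Paley--Zygmund inequality then yields the probability bound. Let $k_0$ be a large universal constant. If $k<k_0$ or $\log(ed/k)\ge\log\log(ek)$, then $\lambda\lesssim\log(ed/k)$ and we can take $\Pi_d$. From now on, assume that
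\begin{equation}\label{eq:case}
k\ge k_0,\qquad\log(ed/k)<\log\log(ek).
\end{equation}
The copula constructed below provides $m$ frames, located at distances $4^{-1},\dots,4^{-m}$ from the upper corner, where $m$ is of order $\log k$. A latent variable makes the marginal empirical processes move together at each of these scales. Choosing the best scale then gains a factor $\sqrt{\log m}$ in $h$.

\medskip\noindent\emph{Construction.}
Let $m=\lfloor\frac14\log_2(k-1)\rfloor$, $L=\lfloor(k-1)/2^m\rfloor\ge8^m$ and $Q=2^mL$. Then $Q\ge16^m$ and $(k-1)/2\le Q\le k-1$. Label the coordinates $j\le Q$ by the pairs $(S_j,l_j)$, where $S_j\subset\{1,\dots,m\}$ and $l_j\in\{1,\dots,L\}$. The coordinates $j>Q$ are uniform and independent of everything else. For $j\le Q$ we describe the law of $Y_j=1-U_j$.

Fix a smooth nonincreasing $\psi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The functions
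\[
\phi_0(y)=1-\psi(4y),\qquad\phi_a(y)=\psi(4^ay)-\psi(4^{a+1}y)\quad(a\ge1)
\]
are nonnegative and sum to $1$ on $(0,1]$. The function $\phi_0$ vanishes on $[0,\frac14]$. For $a\ge1$, $\phi_a$ is supported in $4^{-a}[\frac14,2]$ and equals $1$ on $4^{-a}[\frac12,1]$. Put $\pi_a=\int_0^1\phi_a$ and $f_a=\phi_a/\pi_a$. Then $\pi_0\ge\frac12$, and $\pi_a\in4^{-a}[\frac12,2]$ for $a\ge1$.

Fix also a smooth probability density $\beta\le2$, supported in $[0,1]$, with $\beta\ge1$ on $[\frac14,\frac34]$. For $1\le a\le m$, put
\[
y_a=\tfrac34\,4^{-a},\qquad\omega_a=2^{-a}Q^{-1/2},\qquad b_a(y)=\omega_a^{-1}\beta\big((y-y_a)/\omega_a\big).
\]
Since $\omega_a\le4^{-a}/4$, the densities $b_a$ have disjoint supports, and $\phi_a=1$ on the support of $b_a$. Moreover,
\begin{equation}\label{eq:bump}
b_a/Q\le2^{m+1}Q^{-1/2}\le\tfrac12,\qquad|b_a'|/Q\lesssim4^a.
\end{equation}
Draw $Z$ with $\Prob(Z=a)=\pi_a$ for $a\ge0$, and proceed as follows.
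\begin{itemize}
\item If $Z=0$, draw $S\subset\{1,\dots,m\}$ uniformly. For each $a\in\{1,\dots,m\}\setminus S$, draw $l$ uniformly and independently from $\{1,\dots,L\}$, and mark the coordinate $(S\cup\{a\},l)$ with $a$. Given the marks, the $Y_j$ are independent, with density $b_a$ if $j$ is marked with $a$ and density $f_0$ if $j$ is unmarked.
\item If $Z=a\ge1$, the $Y_j$ are independent with densities
\[
f_{a,j}=f_a+\ind(a\in S_j)\frac{\pi_0}{Q\pi_a}(f_0-b_a),
\]
which are nonnegative by \eqref{eq:bump}.
\end{itemize}
Given $Z=0$, coordinate $j$ is marked with $a$ with probability $\ind(a\in S_j)/Q$. The perturbations in the two cases therefore cancel, and $Y_j$ has density $\sum_a\phi_a=1$. So we have defined a copula.

\medskip\noindent\emph{Smoothness.}
The copula is a mixture of products of smooth univariate cdfs, and the mixture is locally finite on each $V_j$. This gives the existence and continuity of the derivatives in Condition~\ref{cond:old}. Let $i\ne j$ be at most $Q$, and write $y=1-u_j$ and $y'=1-u_i$. By \eqref{eq:bump},
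\[
|\ddot C_{jj}(\bu)|\le\sum_{a\ge0}|\phi_a'(y)|+\frac2Q\sum_{a\le m}|b_a'(y)|+\frac mQ|f_0'(y)|\lesssim\frac1y.
\]
The mixed derivative $\ddot C_{ij}(\bu)$ lies between $0$ and the density of $(Y_j,Y_i)$ at $(y,y')$. Since $\pi_af_{a,j}\le\phi_a+\ind(a\le m)/Q$, the event $Z\ge1$ contributes to this density at most
\[
\sum_{a\ge1}\frac{\phi_a(y)\phi_a(y')}{\pi_a}+\sum_{a=1}^m\frac3{Q\pi_a}\lesssim\frac1{\max(y,y')}.
\]
Given $Z=0$, two given coordinates carry two given marks with probability at most $1/(QL)$. Since $f_0\le2$ and $\sum_ab_a\le2^{m+1}Q^{1/2}\le Q/2$, the event $Z=0$ contributes at most $4+2+4^{m+1}/L\lesssim1$. Derivatives involving an independent coordinate are bounded by $1$. Hence Condition~\ref{cond:old} holds on $[0,1]^d$ with a universal constant $K_0$.

\medskip\noindent\emph{Frames.}
For $2\le a\le m$, put
\[
J_a=\{j\le Q:a\in S_j\},\qquad\delta_a=2^{-a}\sqrt{n\log m}/50,\qquad h_a=\delta_a/(4n).
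\]
Then $|J_a|=Q/2$ and $\omega_a/h_a=200\sqrt{n/(Q\log m)}$. Let $T_a$ be a set of $\lfloor\omega_a/(2h_a)\rfloor$ points $t$, spaced $h_a$ apart, such that $[1-t-h_a,1-t]\subset y_a+\omega_a[\frac14,\frac34]$. We have $(\log m)^2\lesssim\log(ek)\le n/k$, and \eqref{eq:case} gives $\Lambda\le2\log(n/k)$. Therefore
\begin{equation}\label{eq:Ta}
|T_a|\gtrsim(n/k)^{1/4}\ge e^{\Lambda/8}.
\end{equation}
Suppose that $Z=0$ and that $j\in J_a$ is marked with $a$. Then $a\notin S$, so all other marked coordinates lie outside $J_a$. Hence $U_i\le\frac34\le\min T_a$ for all $i\in J_a\setminus\{j\}$. It follows that $(J_a,T_a,h_a)$ is a $p$-frame with
\begin{equation}\label{eq:pa}
p=\frac{\pi_0h_a}{Q\omega_a}\gtrsim\sqrt{\frac{\log m}{kn}}\gtrsim\sqrt{\frac\lambda{kn}},
\end{equation}
where the last step uses \eqref{eq:case}.

\medskip\noindent\emph{Richness.}
Let $N_a$ be the number of observations with $Z=a$, and let
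\[
E_a=\big\{N_a\ge n\pi_a+\tfrac12\sqrt{n\pi_a\log m}\big\}.
\]
For $2\le a\le m$ we have $\pi_a\le1/8$ and $n\pi_a\ge\sqrt k/2$. For large $k_0$, \eqref{eq:slud} applies with $z\le0.6\sqrt{\log m}$ and gives $\Prob(E_a)\ge1/m$.

Fix $(j,t)\in J_a\times T_a$, let $y=1-t-h_a\in[y_a,4^{-a}]$, and let $X$ be the count in \eqref{eq:good}. Put $\rho=\Prob(Y_j<y\mid Z=a)$ and $\rho'=\Prob(Y_j<y\mid Z\ne a)$, so that $\pi_a\rho+(1-\pi_a)\rho'=y$. Since $f_{a,j}\ge1/\pi_a$ on $[4^{-a}/2,y_a]$, we have $\rho\ge1/8$. Hence $\rho-\rho'\ge\rho-y\ge1/16$. On $E_a$,
\[
\Exp[X\mid N_a]=ny+\kappa,\qquad\kappa=(N_a-n\pi_a)(\rho-\rho')\ge\delta_a.
\]
Given the values of $Z$, the count $X$ is a sum of independent Bernoulli variables, and the same is true given only which observations have $Z=a$. Thus $\Var(X\mid N_a)\le ny+\kappa$. By Chebyshev's inequality, on $E_a$,
\[
\Prob(X<ny+\delta_a/2\mid N_a)\le\frac{4(ny+\kappa)}{\kappa^2}\le\frac{10^4}{\log m}+\frac4{\delta_a}.
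\]
Since $\delta_a\ge k^{1/4}/50$, for large $k_0$ the right-hand side is at most $1/2$, and $\delta_a/2\ge nh_a+2$. So, given $E_a$, each pair in $J_a\times T_a$ is good with probability at least $1/2$.

Let $E_a'\subset E_a$ be the event that, in addition, at least a quarter of these pairs are good. Then $\Prob(E_a')\ge\Prob(E_a)/3$. On $E_a'$, at least $|J_a|/8=Q/16$ coordinates have at least $|T_a|/8$ good pairs each.

For $a\ne a'$, the conditional law of $N_{a'}$ given $N_a$ is stochastically decreasing in $N_a$, so $\Prob(E_a\cap E_{a'})\le\Prob(E_a)\Prob(E_{a'})$. Put $\Sigma=\sum_{a=2}^m\Prob(E_a)\ge1/2$. The second moment method yields
\[
\Prob\Big(\bigcup_{a=2}^mE_a'\Big)\ge\frac{(\Sigma/3)^2}{\Sigma+\Sigma^2}\ge\frac1{27}.
\]
In view of \eqref{eq:Ta} and \eqref{eq:pa}, Lemma~\ref{lem:pack} applies with $\lambda_*=\lambda$, singletons $J_l$, a small universal $\theta$ and a large universal $c_0$. It gives $\Exp\Delta_n\gtrsim r$, which completes the proof of Theorem~\ref{theo:lower}(b). \qed

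\section{Proofs for Section~\ref{sec:app}}\label{sec:proofapp}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If \eqref{eq:iff} holds, then eventually $n\ge k\log(ed)$. Since $\Lambda\le\log(nd)$, we have $r\to0$, and Theorem~\ref{theo:upper} applies.

Conversely, suppose that $k^3\lambda\log^2(nd)/n$ is bounded away from zero along a subsequence. If $k\le n^{2/5}$ and $\log d\le n^{2/5}$, then $\Lambda\ge\frac15\log(nd)$. So $r$ is bounded away from zero, and Theorem~\ref{theo:lower}(b) applies for large $n$. Otherwise, take $k'=d'=\lfloor n^{2/5}\rfloor$ if $k>n^{2/5}$, and $k'=2$, $d'=\lfloor\exp(n^{2/5})\rfloor$ if not. Then $k'\le k$, $d'\le d$ and $r(n,d',k')\gtrsim n^{1/20}$. Take the copula of Theorem~\ref{theo:lower}(b) for $(n,d',k')$ and append $d-d'$ independent coordinates. The result lies in $\Cc_{d,k}(K)$, and passing from $(d',k')$ to $(d,k)$ can only increase $\Delta_n$. In every case, $\Delta_n$ does not tend to zero in probability.
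\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dkw}]
The claim is trivial for $n<k$. For $n\ge k$, \eqref{eq:quant} gives
\[
\sup_{W_k}|\hat C_n-C|\le\sup_{W_k}|G_n-C|+\sup_{W_k}\mu.
\]
By Lemmas~\ref{lem:events} and~\ref{lem:det}(a), the last term has expectation $\lesssim\sqrt{Kk\lambda/n}$. For a class of sets of VC dimension $k$, the expected supremum of $|P_n-P|$ is $\lesssim\sqrt{k/n}$ \citep[Theorem~8.3.23]{Ver18}. Apply this to each $k$-variate margin. The bounded differences inequality and a union bound over the $\binom dk$ margins then give $\Exp\sup_{W_k}|G_n-C|\lesssim\sqrt{k\log(ed/k)/n}$.
\end{proof}

\appendix
\section{Proofs for Example~\ref{ex}}

(a) Let $\bm X\sim\mathcal N_d(\bm0,\Sigma)$ and $x_i=\Phi^{-1}(u_i)$. Then $\dot C_j(\bu)=\Prob(\bm X_{-j}\le\bm x_{-j}\mid X_j=x_j)$. The conditional law is $\mathcal N(x_j\bm\sigma,\Xi)$, where $\bm\sigma=\Sigma_{-j,j}$ and $\Xi=\Sigma_{-j,-j}-\bm\sigma\bm\sigma^\top$. Block inversion gives $\bm\sigma^\top\Xi^{-1}\bm\sigma=(\Sigma^{-1})_{jj}-1\le1/\gamma$. The conditional laws at $x_j$ and $x_j'$ are therefore within $|x_j-x_j'|/\sqrt{2\pi\gamma}$ in total variation. The function $\Phi'\circ\Phi^{-1}$ is concave, so it is at least $\sqrt{2/\pi}\min(t,1-t)$. Hence $(\Phi^{-1})'(t)\le\sqrt{\pi/2}/s(t)$, and the claim follows.

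(b) If $u_i=0$ for some $i\ne j$, then $\dot C_j(\cdot,\bu_{-j})=0$. Otherwise, put $a=\sum_{i\ne j}(u_i^{-\theta}-1)$. Then $\dot C_j(t,\bu_{-j})=(1+at^\theta)^{-1-1/\theta}$, whose derivative in $t$ is at most $(\theta+1)/t$ in modulus.

(c) Let $f(x,y)=-xy\log(x^2+y^2)$, with $f(0,0)=0$. This function is continuously differentiable. Away from the origin, $f_{xx}$ and $f_{yy}$ are bounded, and $f_{xy}=-\log(x^2+y^2)+O(1)$. Let $\chi\ge0$ be smooth, equal to $1$ near the origin and supported in the disc of radius $1/4$. The mixed derivative of $\chi f$ is integrable and bounded below. So $C(u_1,u_2)=u_1u_2+\eps(\chi f)(u_1-\frac12,u_2-\frac12)$ is a copula for small $\eps>0$. Its first derivatives are Lipschitz along their own coordinate lines, and its density is unbounded near $(\frac12,\frac12)$.

\begin{thebibliography}{99}

\bibitem[Bahadur(1966)]{Bah66}
Bahadur, R.~R. (1966). A note on quantiles in large samples. \emph{Ann. Math. Statist.} 37, 577--580.

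\bibitem[Boucheron et~al.(2005)]{BBL05}
Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.} 9, 323--375.

\bibitem[B\"ucher et~al.(2026)]{BCEV26}
B\"ucher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.

\bibitem[B\"ucher and Pakzad(2024)]{BP24}
B\"ucher, A. and Pakzad, C. (2024). The empirical copula process in high dimensions: Stute's representation and applications. arXiv:2405.05597.

\bibitem[Etemadi(1985)]{Ete85}
Etemadi, N. (1985). On some classical results in probability theory. \emph{Sankhy\=a Ser. A} 47, 215--221.

\bibitem[Kiefer(1970)]{Kie70}
Kiefer, J. (1970). Deviations between the sample quantile process and the sample df. In \emph{Nonparametric Techniques in Statistical Inference}, 299--319. Cambridge University Press.

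\bibitem[Kojadinovic(2022)]{Koj22}
Kojadinovic, I. (2022). On Stute's representation for a class of smooth, possibly data-adaptive empirical copula processes. arXiv:2204.11240.

\bibitem[Segers(2012)]{Seg12}
Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. \emph{Bernoulli} 18, 764--782.

\bibitem[Shorack and Wellner(1986)]{SW86}
Shorack, G.~R. and Wellner, J.~A. (1986). \emph{Empirical Processes with Applications to Statistics}. Wiley.

\bibitem[Slud(1977)]{Slu77}
Slud, E.~V. (1977). Distribution inequalities for the binomial law. \emph{Ann. Probab.} 5, 404--412.

\bibitem[Stute(1984)]{Stu84}
Stute, W. (1984). The oscillation behavior of empirical processes: the multivariate case. \emph{Ann. Probab.} 12, 361--379.

\bibitem[Talagrand(2021)]{Tal21}
Talagrand, M. (2021). \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd edition. Springer.

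\bibitem[Tsukahara(2005)]{Tsu05}
Tsukahara, H. (2005). Semiparametric estimation in copula models. \emph{Canad. J. Statist.} 33, 357--375.

\bibitem[Vershynin(2018)]{Ver18}
Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\end{thebibliography}
\end{document}
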